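\documentstyle[preprint,prl,aps]{revtex}

\begin{document}

\title{Faraday waves in magnetic fluids: existence and stability of domain structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Parametrically excited waves on a deep, weakly viscous magnetic fluid are studied near the inflection point of the dispersion relation. The coefficients of the amplitude equations are computed from the ferrohydrodynamic Lagrangian. Within these equations we prove three results: i)~the wave numbers and amplitudes of adjacent standing--wave domains obey a closed--form law, ii)~all such domains are unstable if the permeability is below $1.618$, and iii)~above this value, exponentially stable domain structures exist on long rings at any drive up to $\sqrt2$ times threshold. These stable structures occur where the dispersion relation is still monotonic.
\end{abstract}

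%\section{Introduction}

``Dissociata locis concordi pace ligavit'' \cite{Ovid}. Once Ovid's elements have been parted, each receives its own place and they are bound together in peace. A physicist would distinguish two questions here: which phases can share a boundary, and why does the arrangement last? Both arise when a standing wave on a vibrated liquid breaks up into domains of different wavelength.

Mahr and Rehberg observed such domains on a magnetic fluid \cite{MR}. They attributed them to the non--monotonic dispersion relation and asked for a quantitative theory of their phase diagram. The effect had been predicted by Raitt and Riecke \cite{RR}, who simulated amplitude equations with freely chosen coefficients. The underlying idea, that phase conservation stabilizes domains once the band of stable wave numbers splits, goes back to Refs.~\cite{BD,Riecke}. It was noted there and in Ref.~\cite{RR} that the band can also split away from threshold. Further work treated the linear viscous problem \cite{Mueller} and model equations with a quartic neutral curve \cite{RR95,BR}. To our knowledge, the coexisting wave numbers have not been derived from the properties of the fluid, and the stability of the driven domains has not been proved.

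This Letter does both in the limit of small viscosity. The amplitude equations are obtained by the usual asymptotic expansion, and the theorem about them is rigorous. In this limit neither non--monotonic dispersion nor a second minimum of the neutral curve is needed. What matters is the sign of the nonlinear frequency shift, which is set by the permeability.

%\section{Theoretical Setup}

We consider one--dimensional waves $\eta(x,t)$ on a deep fluid of constant relative permeability $\mu$ in a normal field $H$. The flow is potential, and the viscosity $\nu$ enters through the damping rate $2\nu k^2$, as in Ref.~\cite{ZV}. Lengths are measured in $1/k_C$ and times in $(gk_C)^{-1/2}$, where $H_C$ and $k_C$ are the field and wave number at the Rosensweig instability. We put $\Theta=H^2/H_C^2$ and $r=(\mu-1)/(\mu+1)$.

Let $N(\eta)$ be the inverse of the Dirichlet--Neumann operator of the fluid. The perturbations of the magnetic potential below and above the surface carry a common normal flux $\chi$, so their surface values are $N(\eta)\chi/\mu$ and $-N(-\eta)\chi$. Their difference is proportional to $\eta$, and the magnetic energy is proportional to $-\langle\chi\eta\rangle$, where brackets denote the spatial mean. The Lagrangian is therefore
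\begin{equation}
{\cal L}=\Big\langle \frac12\eta_tN(\eta)\eta_t-\frac{\eta^2}2-\sqrt{1+\eta_x^2}
+\Theta\,\eta\Big[\frac{1-r}2N(\eta)+\frac{1+r}2N(-\eta)\Big]^{-1}\eta\Big\rangle .
\end{equation}
It gives $\omega^2(k)=k-2\Theta k^2+k^3$. This relation is monotonic up to $H_*=(3/4)^{1/4}H_C=0.931H_C$, where it has a horizontal inflection point at $k_*=3^{-1/2}$, $\omega_*=3^{-3/4}$.

With $D=-i\partial_x$, the expansion of Ref.~\cite{CS} reads
\[
N^{-1}=|D|+(D\eta D-|D|\eta|D|)-\frac12\big(D^2\eta^2|D|+|D|\eta^2D^2-2|D|\eta|D|\eta|D|\big)+\dots
\]
Take $\eta=a\cos kx+b\cos2kx$ with $b=O(a^2)$. For $f=f_1\cos kx+f_2\cos2kx$ (upper sign), or the same with sines (lower sign), one finds to fourth order
\[
\langle fNf\rangle=\frac{f_1^2}{2k}+\frac{f_2^2}{4k}\pm\Big(\frac b2+\frac{ka^2}8\Big)f_1^2 .
\]
The magnetic term is $\Theta(ka^2/2+kb^2+rk^2a^2b/2-k^3a^4/8)$. For standing waves this yields
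\begin{eqnarray}
4k{\cal L}&=&\dot a^2+\frac{\dot b^2}2+kb\dot a^2+\frac{k^2a^2\dot a^2}4
-\omega^2(k)a^2-\frac{\omega^2(2k)}2b^2\nonumber\\
&&+\,2\Theta rk^3a^2b-\Big(\frac{\Theta k^4}2-\frac{3k^5}{16}\Big)a^4. \label{lag}
\end{eqnarray}
For a wave travelling with frequency $\omega$, the four kinetic terms are replaced by $\omega^2(a^2+2b^2-ka^2b-k^2a^4/4)$. As a check, the static quartic coefficient at $k=\Theta=1$ is $5/16-r^2$. It vanishes at the known value $\mu=(21+8\sqrt5)/11$ \cite{GH}.

We evaluate these expressions at the inflection point, in units $k_*=\omega_*=1$. For a travelling wave they become $(\omega^2-1)a^2+b^2-(1-3r)a^2b-13a^4/16$. Eliminating $b$ gives $\omega-1=\alpha a^2$. (Travelling--wave shifts in magnetic fluids were studied earlier by multiple scales \cite{MS}.)

For a standing wave $a=2a_0\cos\omega t$, the second harmonic obeys $\ddot b+2b=\dot a^2+3ra^2$, so $b=a_0^2[1+3r+(1-3r)\cos2\omega t]$. The time average of (\ref{lag}) is
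\[
2(\omega^2-1)a_0^2+\Big[\frac12-\frac{27}8+(1+3r)^2-\frac{(1-3r)^2}2\Big]a_0^4 ,
\]
which gives $\omega-1=\Gamma a_0^2$. The two coefficients are
\begin{equation}
\alpha=\frac{36r^2-24r+17}{16},\qquad \Gamma=-\frac{36r^2+72r-19}{16}.
\end{equation}
Only one combination of them will matter,
\begin{equation}
K=1-\frac{2\alpha}{\Gamma}=\frac{108r^2+24r+15}{36r^2+72r-19}.
\end{equation}
The shift $\Gamma$ changes sign at
\begin{equation}
\mu_*=\frac{\sqrt{55}}{12-\sqrt{55}}=1.618 .
\end{equation}
We have $K>1$ for $\mu>\mu_*$ and $K<0$ for $\mu<\mu_*$. The case $\mu=\mu_*$ is excluded from now on.

Now let the container vibrate with frequency $f_D$ and acceleration amplitude $a_D$. We measure $x$ in $1/k_*$ and $t$ in $2/\omega_*$. Let $A$ be the slope amplitude of the right--going wave and $C$ the conjugate slope amplitude of the left--going wave, both multiplied by $\sqrt{2|\Gamma|}$. If $\Gamma<0$ we conjugate both. Symmetry allows only a self--coupling and a cross--coupling at cubic order, and these are $\alpha$ and $\Gamma-\alpha$. Hence
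\begin{eqnarray}
A_t&=&-\gamma A+hC-i\Big[\delta(D)+\frac{1-K}2|A|^2+\frac{1+K}2|C|^2\Big]A,\nonumber\\
C_t&=&-\gamma C+hA+i\Big[\delta(D)+\frac{1-K}2|C|^2+\frac{1+K}2|A|^2\Big]C, \label{amp}
\end{eqnarray}
with $\delta(q)=q^3+vq+\Delta$ and
\[
v=6\Big(1-\frac{H^2}{H_*^2}\Big),\quad
\Delta=\frac{2[\pi f_D-\omega(k_*,H)]}{\omega_*},\quad
\gamma=\frac{4\nu k_*^2}{\omega_*},\quad h=\frac{k_*a_D}{2\omega_*^2}.
\]
The physical wave number is $k_*(1-q)$. For $\Gamma>0$ the signs of $\Delta$ and $q$ in this dictionary are reversed. The threshold is $h=\gamma$.

Equations (\ref{amp}) are those of Ref.~\cite{RR}, with the coefficients now determined. They are the leading order for $D\sim\epsilon$, $v\sim\epsilon^2$ and $\gamma,h,\Delta,|A|^2\sim\epsilon^3$. Nonlinear damping and the variation of $\gamma$ and $h$ with $k$ are smaller by at least a factor $\epsilon$. Although $\omega(3k_*)=3\omega_*$, the third harmonic is detuned by $O(\epsilon)$ unless the ring is tuned to $3k_*$, which we exclude. Its feedback is then of relative order $\epsilon^2$.

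%\section{Results}

Let $h>\gamma>0$ and write $he^{2i\theta}=\gamma+is$, so that $s=\pm\sqrt{h^2-\gamma^2}$. The standing wave $A=e^{-i\theta}U(x)$, $C=e^{i\theta}U(x)$ solves (\ref{amp}) exactly if
\begin{equation}
(D^3+vD-m+|U|^2)U=0,\qquad m=s-\Delta . \label{U}
\end{equation}
This reduction, and the eigenvalue substitution used below, are familiar from parametrically driven solitons \cite{BBK}. Uniform waves $U=\sqrt n\,e^{iqx}$ have $n=m-q^3-vq$. A {\em wall} is a solution of (\ref{U}) that approaches, with its derivatives, uniform waves with $q_1<q_2$ and $n_1,n_2>0$ at its two ends.

\medskip
\noindent{\bf Theorem.}

i) For every wall there are $Q>0$ and $0<j<3$ such that
\begin{eqnarray}
q_{1,2}&=&Q(1\mp j),\qquad n_{1,2}=2Q^3(9-j^2)(3\pm j),\nonumber\\
v&=&(15-3j^2)Q^2,\qquad m=(70-6j^2)Q^3 . \label{law}
\end{eqnarray}
A wall exists for every $Q>0$ and $0<j\le2/3$.

ii) If $\mu<\mu_*$, both waves joined by any wall are linearly unstable.

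iii) Let $\mu>\mu_*$ and $s>0$. Fix $Q$ and put $\rho=s/(54Q^3)$. Assume one of the following:
\begin{itemize}
\item[(a)] $K/2\le\rho\le(K+1)/2$ and $\gamma>54Q^3(K-\rho)$;
\item[(b)] $\rho<K$, $(2\rho-K-1)_+^2<12\rho(K-\rho)$, $(K-3-2\rho)_+^2<40\rho$, and $\gamma/Q^3$ is sufficiently large. Here $x_+=\max(x,0)$.
\end{itemize}
Then there is $j_0>0$ with the following property. Let $0<j<j_0$, take $v$ and $m$ from (\ref{law}), and let $0<\kappa<1$. For all large $L$, the ring
\[
U(x+L)=e^{i\Phi}U(x),\qquad \Phi=L[\kappa q_1+(1-\kappa)q_2],
\]
carries a state with two walls, whose $q_1$--domain has length $\kappa L+O(1)$. This state is exponentially stable under (\ref{amp}) against small $H^3$ perturbations of $A$ and $C$, up to a translation and a common phase shift.
\medskip

In case (a) we have $54Q^3(K-\rho)\le s$. The condition on $\gamma$ therefore holds at every drive $\gamma<h<\sqrt2\,\gamma$. The proof takes six steps.

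{\em 1. The coexistence law.} Differentiation shows that (\ref{U}) has the first integrals
\[
J=|U'|^2-2\,{\rm Re}\,\bar UU''+v|U|^2,\qquad
I=2\,{\rm Im}\,\bar U'U''+m|U|^2-|U|^4/2 .
\]
We use them as jump conditions, as was done for fifth--order KdV fronts in Ref.~\cite{SH}. On a uniform wave, $J=(3q^2+v)n$ and $I-qJ=n^2/2$. Thus
\[
W(q)=(q^3+vq-m)^2+2Jq-2I
\]
has double roots at $q_1$ and $q_2$. With $S=q_1+q_2$ and $\Pi=q_1q_2$, this means $W=(q^2-Sq+\Pi)^2(q^2+2Sq+c)$. The coefficients of $q^4$, $q^3$ and $q^2$ give
\[
c=2v+3S^2-2\Pi,\quad m=S(2v+2S^2-3\Pi),\quad (v-3S^2-3\Pi)(v+S^2-\Pi)=0 .
\]
The root $v=\Pi-S^2$ makes $n_1=n_2=0$, and $S=0$ makes $n_2=-n_1$. Both are excluded. The remaining root is (\ref{law}), and positivity of $n_{1,2}$ requires $Q>0$ and $j<3$.

By scaling we now set $Q=1$. Then $J=12(9-j^2)^2$. We shall also need
\[
f(q)=-W''/2=6qn-(3q^2+v)^2=-15q^4-12vq^2+6mq-v^2 ,
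\]
which at the two ends takes the values
\begin{equation}
f(q_{1,2})=-12j^2(3\mp j)(5\pm j)<0 . \label{f}
\end{equation}

{\em 2. Existence of the wall.} Write $U=w^2e^{i\phi}$, $q=\phi'$, $n=w^4$ and $z=qw^3$. Equation (\ref{U}) is the Euler--Lagrange equation of
\begin{equation}
E=\int\bar U(D^3+vD-m)U+\frac{|U|^4}2=\int(4w'z'+F+Jq), \label{E}
\end{equation}
where
\[
F(w,z)=\frac{z^3}{w^5}+vzw-mw^4+\frac{w^8}2-\frac{Jz}{w^3}.
\]
The term $J\int q$ depends only on the total phase. Every solution of
\begin{equation}
4w''=F_z,\qquad 4z''=F_w \label{sys}
\end{equation}
with $w>0$ therefore gives a solution of (\ref{U}). The second derivatives of $F$ are
\[
F_{zz}=\frac{6q}{w^2},\quad F_{wz}=v-15q^2+\frac{3J}n,\quad
\frac{F_{ww}}{w^2}=30q^3-12m+28n-\frac{12Jq}n .
\]

Let $j\le2/3$. The end states satisfy $w_2<w_1$ and $z_1<z_2$. In the rectangle that they span, $q_1\le q\le q_2$ and $n_2\le n\le n_1$. There $F_{zz}>0$ and $F_{wz}\ge54-48j-18j^2>0$. The expression for $F_{ww}/w^2$ increases with $n$. At $n=n_2$ it decreases with $q$, because $90(1+j)^2<72(3+j)$. It is thus at least $486-702j-78j^2+86j^3$, which is positive for $j\le2/3$.

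It follows that $w_t=4w''-F_z$, $z_t=4z''-F_w$ is a cooperative system in the variables $(-w,z)$. Its rest points have $n=m-q^3-vq$ and $W'(q)=0$. At a rest point the Jacobian has eigenvalues $-F_{wz}\pm\sqrt{F_{ww}F_{zz}}$, and substitution gives
\begin{equation}
F_{wz}^2-F_{ww}F_{zz}=-16f(q). \label{hyp}
\end{equation}
By (\ref{f}) the two end states are stable. Since $v>0$, the function $f$ is strictly concave. Rolle's theorem then shows that there is exactly one further rest point in the rectangle, and that $f>0$ there. Its Jacobian has a positive eigenvalue with a positive left eigenvector.

We apply the theorem on bistable fronts of Ref.~\cite{Volpert}. It concerns a cooperative reaction--diffusion system on an order interval with linearly stable end points. If there are finitely many other rest points, and each has a vector $p\ge0$ whose product with the Jacobian is positive, then a monotone travelling front joins the end points.

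The strong maximum principle gives $w'<0<z'$. If the front has speed $c$, then $(4w'z'-F)'=-2cw'z'$. But $F=-I$ at both ends, so $c=0$. This proves i). We call the wall $X_0=(w_0,z_0)$. By (\ref{hyp}) its ends are hyperbolic, so they are approached exponentially.

{\em 3. Two walls on a ring.} Put $T=-4\partial_x^2+F_{wz}$. The linearization of (\ref{sys}) is
\[
{\cal H}(\xi,\zeta)=(F_{ww}\xi+T\zeta,\;T\xi+F_{zz}\zeta).
\]
Eliminating $\xi$ leads to the quadratic form
\[
\Sigma[\zeta]=\int (T\zeta)^2/F_{ww}-F_{zz}\zeta^2 .
\]
On the line, $\Sigma=\|\psi\|^2-\|{\cal K}\psi\|^2$, where $\psi=F_{ww}^{-1/2}T\zeta$ and ${\cal K}=F_{zz}^{1/2}T^{-1}F_{ww}^{1/2}$. The operator ${\cal K}^*{\cal K}$ has a positive kernel $G$. Since ${\cal H}X_0'=0$, it leaves the positive function $\psi_0=-F_{ww}^{1/2}w_0'$ fixed. Hence
\[
\Sigma=\frac12\int\!\!\int G(x,x')\psi_0(x)\psi_0(x')
\Big[\frac{\psi}{\psi_0}(x)-\frac{\psi}{\psi_0}(x')\Big]^2\ge0 ,
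\]
with equality only for $\zeta\propto z_0'$. The essential spectrum of $\Sigma$ is positive by (\ref{hyp}). So $\Sigma[\zeta]\ge c\|\zeta\|_{H^2}^2$ for $\zeta\perp z_0'$, and the kernel of ${\cal H}$ is spanned by $X_0'$.

Next we solve (\ref{sys}) on $[-\ell_1,\ell_2]$ with Neumann conditions, treating $J$ as an unknown and fixing $z(0)=z_0(0)$. This is the standard truncation of a connecting orbit \cite{Beyn}. The linearized problem has index zero, and we claim that its inverse is bounded in the supremum norm as $\ell_{1,2}\to\infty$.

If it were not, normalized approximate null vectors $(Y,\iota)$ would converge locally to a bounded solution of ${\cal H}Y=\iota\nabla q(X_0)$ on the line. Pairing with $X_0'$ gives $\iota(q_2-q_1)=0$, and the condition at $x=0$ then gives $Y=0$. The supremum would thus escape to infinity. There it would produce a nonzero bounded solution of a constant--coefficient problem, on a line or on a half--line with Neumann condition. Reflection and hyperbolicity exclude both, which proves the claim.

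The contraction principle now gives a solution exponentially close to $X_0$, depending continuously on $\ell_{1,2}$. Even reflection makes it periodic, with $L=2(\ell_1+\ell_2)$ and total phase $2q_1\ell_1+2q_2\ell_2+O(1)$. By the intermediate value theorem this phase equals $\Phi$ for some $\ell_1=\kappa L/2+O(1)$.

{\em 4. The second variation.} Write perturbations of $U$ as $e^{i\phi}(u_1+iu_2)$ with real periodic $u=(u_1,u_2)$. Let ${\cal D}=\delta(D+q)+n-s$ act on $u_1+iu_2$, and define the real symmetric operators
\begin{equation}
P={\cal D}+{\rm diag}(2n,0),\qquad M={\cal D}+{\rm diag}(2s,\,2s-2Kn).
\end{equation}
We write $P[u]=\langle Pu,u\rangle$, and similarly for other operators. We claim that for small $j$ and large $L$
\begin{equation}
P[u]\le\|Pu\|^2/100, \label{gap}
\end{equation}
and that $\ker P$ consists only of the two symmetry modes $U'$ and $iU$.

Expanding (\ref{E}) gives $2P[u]={\cal H}[\xi,\zeta]$, where
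\[
u_1=2w\xi,\qquad \zeta=w^3(u_2/w^2)'+3qw^2\xi .
\]
Given $u$, keep $u_2$ and choose a new $\xi$ such that $F_{ww}\xi+T\zeta=0$. This is possible because $T+F_{ww}/(3qw^2)$ is a positive operator. Call the result $\tilde u$. Then $2P[\tilde u]=-\Sigma[\zeta]$. Periodicity of $u_2$ imposes the constraint
\[
{\cal N}(\zeta)\equiv\int w^{-3}\big(\zeta+3qw^2T\zeta/F_{ww}\big)=0 .
\]

To estimate $\Sigma$ on the ring, localize at the two walls with a partition of unity whose derivatives are $O(1/L)$. Step 3 then gives $\Sigma[\zeta_\perp]\ge c\|\zeta_\perp\|_{H^2}^2$ whenever each localized piece of $\zeta_\perp$ is orthogonal to the derivative of its wall. Decompose
\[
\zeta=c_1z'+c_2\zeta_2+\zeta_\perp ,
\]
where $\zeta_2$ is a copy of $z_0'$ at the first wall, cut off at a distance proportional to $L$. The operator of $\Sigma$ annihilates $z'$ and maps $\zeta_2$ to a function that is exponentially small in $L$. Moreover,
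\[
{\cal N}(z')=0,\qquad {\cal N}(\zeta_2)\to q_2-q_1,\qquad
|{\cal N}(\zeta_\perp)|\le C\sqrt L\,\|\zeta_\perp\|_{H^2}.
\]
The constraint therefore gives $|c_2|\le C\sqrt L\|\zeta_\perp\|_{H^2}$, and
\[
\Sigma[\zeta]\ge(c-CLe^{-c'L})\|\zeta_\perp\|_{H^2}^2 .
\]
For large $L$ we conclude that $P[\tilde u]\le0$, with equality only for symmetry modes.

By (\ref{sys}) and interpolation, $q-1$, $n-54$ and their derivatives are $O(j)$, uniformly for large $L$. The difference $u-\tilde u=(d,0)$ thus satisfies
\[
P[(d,0)]=\int3qd'^2+(q^3+vq-m+3n-q'')d^2\ge100\|d\|^2
\]
for small $j$. Consequently
\[
P[u]=P[\tilde u]+2\langle Pu,(d,0)\rangle-P[(d,0)]\le2\|Pu\|\|d\|-100\|d\|^2 .
\]
This proves (\ref{gap}). If $Pu=0$, the same identity forces $d=0$ and $P[\tilde u]=0$, which identifies the kernel.

{\em 5. Uniform waves.} Insert
\[
A=e^{-i\theta}[U+e^{i\phi}(u-iy)],\qquad C=e^{i\theta}[U+e^{i\phi}(u+iy)]
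\]
into (\ref{amp}), with $u=u_1+iu_2$ and $y=y_1+iy_2$. The linearization is
\begin{equation}
u_t=-My,\qquad y_t=Pu-2\gamma y . \label{lin}
\end{equation}
We regard $u$ and $y$ as two--component fields and complexify. A growth rate $\lambda$ then obeys
\[
MPu=\Lambda u,\qquad \Lambda=-\lambda(\lambda+2\gamma).
\]
For a uniform wave and side--band wave number $p$, the operator ${\cal D}$ is the Hermitian matrix with diagonal entries $e=3qp^2$ and off--diagonal entries $\pm io$, where $o=(3q^2+v)p+p^3$. In particular, $\det P=f(q)p^2+O(p^4)$.

Let $K<0$ and consider either end of any wall. If $s<0$, then $\Lambda=4sn<0$ is an eigenvalue at $p=0$. If $s>0$, then $\det M=4s(s-Kn)>0$ at $p=0$. By (\ref{f}), $\det MP<0$ for small $p\ne0$, and again there is a negative $\Lambda$. A negative $\Lambda$ gives a positive $\lambda$, which proves ii).

Now assume (a) or (b), and let $M_0$, $P_0$ belong to the wave with $j=0$, for which $q=1$, $v=15$ and $n=54$. Multiplying out,
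\begin{eqnarray*}
\det P_0&=&-3e^2-p^6,\\
\det M_0&=&-4s(Kn-s)+2[2s-(K+1)n]e-3e^2-p^6,\\
\tau\equiv\frac12{\rm tr}\,M_0P_0&=&2sn+(2s+n-Kn)e+e^2+o^2\\
&=&2sn+[2s+(3-K)n]e+5e^2+p^6 .
\end{eqnarray*}
The inequalities on $\rho$ in (b), which also hold in (a), give $\det M_0<0$ and $\tau>0$ for all $p$. Real eigenvalues $\Lambda$ are therefore positive, except for one zero at $p=0$.

For complex eigenvalues, put $b_1=e+n$ and $b_2=e+2s-Kn$. Then
\[
\tau^2-\det M_0P_0=n^2(Kb_1+b_2)^2+o^2(b_1+b_2)^2-(K-1)^2n^2o^2 ,
\]
so ${\rm Re}\,\Lambda=\tau$ and $({\rm Im}\,\Lambda)^2\le(K-1)^2n^2o^2$. In case (a), $\tau>o^2$ and $(K-1)n<2\gamma$. In case (b), $\tau/o^2$ has a positive lower bound and $\gamma$ is large. In both cases $({\rm Im}\,\Lambda)^2<4\gamma^2{\rm Re}\,\Lambda$, whereas ${\rm Re}\,\lambda\ge0$ would imply the opposite inequality. The only growth rate of this wave with ${\rm Re}\,\lambda\ge0$ is thus $\lambda=0$ at $p=0$.

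{\em 6. Stability of the domains.} On the ring, $M$ and $P$ differ from $M_0$ and $P_0$ by second--order operators with $O(j)$ coefficients. Hence $M^{-1}$ exists and differs from $M_0^{-1}$ by $O(j)$ in norm. We exclude growth rates with ${\rm Re}\,\lambda\ge0$ in three ranges. The bounds $\lambda_1$ and $\lambda_2$ below do not depend on $j$ or $L$.

First let $|\lambda|$ be large. The operator $B=P-M={\rm diag}(2n-2s,\,2Kn-2s)$ has norm at most $2\gamma\vartheta$ with a fixed $\vartheta<1$, by (a) or (b) and for small $j$. Suppose that $\|u\|^2+\|y\|^2=1$ and that $(u,y)$ solves the eigenvalue problem of (\ref{lin}) up to an error $o(1)$, while $|\lambda|\to\infty$. Taking inner products,
\[
\bar\lambda\|u\|^2+(\lambda+2\gamma)\|y\|^2=\langle Bu,y\rangle+o(1).
\]
The real part bounds ${\rm Re}\,\lambda$. The imaginary part then forces $\|u\|^2$ and $\|y\|^2$ to tend to $1/2$. The real part now gives $\gamma\le\gamma\vartheta$, a contradiction. So the resolvent is uniformly bounded for $|\lambda|\ge\lambda_2$.

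Next let $|\lambda|$ be small. The matrix $P_0(p)$ is singular only at $p=0$, and its singular values grow like $|p|^3$. On its null vector $(0,1)$, the form $M_0(0)^{-1}$ has the negative value $-1/[2(Kn-s)]$. By compactness, $M_0(p)^{-1}\le-2c+CP_0(p)^2$ for all $p$. Together with $\|u\|_{H^3}\le C(\|Pu\|+\|u\|)$, this gives for small $j$
\begin{equation}
M^{-1}[u]\le-c\|u\|^2+C\|Pu\|^2 . \label{neg}
\end{equation}
An eigenfunction satisfies $Pu=\Lambda M^{-1}u$, so $\|Pu\|\le C|\Lambda|\|u\|$. For small $|\Lambda|$, (\ref{neg}) yields $M^{-1}[u]\le-c\|u\|^2/2$. Therefore $\Lambda=P[u]/M^{-1}[u]$ is real. If $\Lambda<0$, then (\ref{gap}) gives
\[
c|\Lambda|\|u\|^2/2\le P[u]\le C\Lambda^2\|u\|^2 ,
\]
which is impossible for small $|\Lambda|$. If $\Lambda>0$, then ${\rm Re}\,\lambda<0$. So $\lambda=0$ is the only eigenvalue with ${\rm Re}\,\lambda\ge0$ and $|\lambda|\le\lambda_1$.

Its eigenvectors are $(u,0)$ with $u\in\ker P$. A Jordan chain would require $M^{-1}u$ to lie in the range of $P$. That would give $M^{-1}[u]=0$, contrary to (\ref{neg}).

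Finally let $\lambda_1\le|\lambda|\le\lambda_2$. By Step 5, $M_0P_0-\Lambda$ has a uniformly bounded inverse from $L^2$ to $H^6$. The perturbation $MP-M_0P_0$ is $O(j)$ from $H^6$ to $L^2$. Choosing $j_0$ small excludes this range too.

The generator of (\ref{lin}) is a bounded perturbation of a skew--adjoint operator with compact resolvent. On the spectral complement of the two symmetry modes, its resolvent is bounded throughout ${\rm Re}\,\lambda\ge0$. On a Hilbert space this implies exponential decay of the semigroup \cite{Pruess}. The decay holds in $L^2$ and hence in $H^3$, the domain of the generator.

The nonlinearity in (\ref{amp}) is smooth on $H^3$, and the symmetries act isometrically. Choose a time after which the linear flow contracts this complement by $1/4$. The nonlinear flow over that time halves any small distance to the symmetry orbit. The accompanying shifts along the orbit form a geometrically convergent series. This proves iii).

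\medskip
The phase diagram follows from (\ref{law}). For $v>0$ the ratio $m/v^{3/2}$ increases with $j$, so a coexisting pair exists exactly when $m>m_c=70(v/15)^{3/2}$. For $\mu>\mu_*$ the boundary of this region is
\begin{equation}
\pi f_D=\omega(k_*,H)+\frac{\omega_*}2\Big[\sqrt{h^2-\gamma^2}-70\Big(\frac v{15}\Big)^{3/2}\Big].
\end{equation}
Domains appear on its low--frequency side, and the jump in wave number opens as $j^2\simeq\frac{14}3(m/m_c-1)$. At every drive below $\sqrt2$ times threshold, they are stable next to the segment
\[
\frac{s}{27(K+1)}\le\Big(\frac v{15}\Big)^{3/2}\le\frac{s}{27K}.
\]
There $H<H_*$. The dispersion relation is monotonic, and the neutral curve $h^2=\gamma^2+\delta(q)^2$ has a single minimum.

The fluid of Ref.~\cite{MR} has $\mu=1.8$, slightly above $\mu_*$, and $K\approx6.8$. For it, case (b) covers $0.27\le\rho\le6.4$. This is most of the interval $0<\rho\le K$, outside of which the argument for ii) gives instability at small $j$. A deep layer of this fluid has its inflection point at $f_D\approx11$\,Hz.

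We do not claim a fit to the published measurements. They were made in a narrow V--shaped channel, whose dispersion differs quantitatively from that of a layer \cite{MGR}, and at fields above $H_*$. For those fields ($j>\sqrt5$) we have proved only the necessary conditions (\ref{law}) and statement ii). Equation (\ref{law}) also makes the shorter wave the stronger one for $\mu>\mu_*$, whereas the shorter wave was the weaker one in the experiment at $1.16H_C$.

The bound $j_0$ is not explicit, and the stability statement refers to Eqs.~(\ref{amp}). These omit transverse perturbations, wave numbers far from $k_*$, and viscous streaming \cite{VKM}. Streaming along the ring is driven by $|A|^2-|C|^2$, which vanishes on our solutions. It leaves (\ref{law}) unchanged but could affect stability. The oscillating defects and relaxational phase oscillations of Ref.~\cite{MR} remain unexplained. A direct test of the present results would be to vibrate two fluids with permeabilities on either side of $\mu_*$, at a field just below $H_*$.

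\begin{references}
\bibitem{Ovid} Ovid, {\em Metamorphoses} I, 25.
\bibitem{MR} T. Mahr and I. Rehberg, arXiv:patt-sol/9806002 (1998).
\bibitem{RR} D. Raitt and H. Riecke, Phys. Rev. E {\bf 55}, 5448 (1997).
\bibitem{BD} H. R. Brand and R. J. Deissler, Phys. Rev. Lett. {\bf 63}, 508 (1989).
\bibitem{Riecke} H. Riecke, Europhys. Lett. {\bf 11}, 213 (1990).
\bibitem{Mueller} H. W. M\"uller, Phys. Rev. E {\bf 58}, 6199 (1998).
\bibitem{RR95} D. Raitt and H. Riecke, Physica D {\bf 82}, 79 (1995).
\bibitem{BR} D. C. Bentley and A. M. Rucklidge, arXiv:2011.01669 (2020).
\bibitem{ZV} W. Zhang and J. Vi\~nals, J. Fluid Mech. {\bf 336}, 301 (1997).
\bibitem{CS} W. Craig and C. Sulem, J. Comput. Phys. {\bf 108}, 73 (1993).
\bibitem{GH} M. D. Groves and J. Horn, arXiv:1801.08478 (2018), and references therein.
\bibitem{MS} S. K. Malik and M. Singh, Quart. Appl. Math. {\bf 42}, 359 (1984); {\bf 47}, 59 (1989).
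\bibitem{BBK} I. V. Barashenkov, M. M. Bogdan, and V. I. Korobov, Europhys. Lett. {\bf 15}, 113 (1991).
\bibitem{SH} P. Sprenger and M. A. Hoefer, arXiv:1907.09329 (2019).
\bibitem{Volpert} A. I. Volpert, V. A. Volpert, and V. A. Volpert, {\em Traveling Wave Solutions of Parabolic Systems} (AMS, Providence, 1994), Chap.~3.
\bibitem{Beyn} W.-J. Beyn, IMA J. Numer. Anal. {\bf 10}, 379 (1990).
\bibitem{Pruess} J. Pr\"uss, Trans. Amer. Math. Soc. {\bf 284}, 847 (1984).
\bibitem{MGR} T. Mahr, A. Groisman, and I. Rehberg, J. Magn. Magn. Mater. {\bf 159}, L45 (1996).
\bibitem{VKM} J. M. Vega, E. Knobloch, and C. Martel, Physica D {\bf 154}, 313 (2001).
\end{references}

\end{document}
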